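\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{times,hyperref}
\DontPrintSemicolon

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Con}{\textsc{Contraction}}
\newcommand{\Ske}{\textsc{Sketching}}
\newcommand{\Ord}{\textsc{Ordering}}
\newcommand{\IS}{\textsc{Interval Search}}
\newcommand{\QMC}{\textsc{QMinCut}}

\title{A Nearly Optimal Quantum Algorithm for Minimum Cut in Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum complexity of most basic connectivity problems is known up to
logarithmic factors. Global minimum cut in a simple graph given by adjacency
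lists has been an exception, with a lower bound of $\Omega(n)$ and an upper
bound of $\Ot(\sqrt{mn})$. We give a quantum algorithm that finds a minimum
cut in $\Ot(n+\sqrt{m\lambda})$ time, where $\lambda$ is the size of the cut,
and we prove a matching query lower bound. In terms of $n$ and $m$ alone, the
complexity is $\widetilde{\Theta}(n+m/\sqrt n)$. This answers a question of
Apers and Lee. The running time includes every write to quantum-readable
memory. As in the recent matching algorithm of Mirsohi, Irani, and
Goodrich, we work in a contracted graph that is never built, by running quantum
searches on the original lists with vertex labels. We combine this with a
reduction from minimum cuts to intervals of a vertex order, and with a nested
quantum search that compares the intervals without learning their edges.
\end{abstract}

\section{Introduction}

Given an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, the
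\emph{minimum cut} problem asks for a nonempty set $S\subsetneq V$ with the
fewest edges leaving it, together with the number $\lambda$ of those edges.
This number is the \emph{edge connectivity} of $G$. It is the basic measure of
a network's tolerance to link failures, and minimum cuts are used as a
subroutine in network design and in cutting-plane methods for the traveling
salesman problem. Throughout, $G$ is simple and unweighted unless stated
otherwise.

Classically, the problem can be solved in $\Ot(m)$
time~\cite{Karger00,KT19},\footnote{The notations $\Ot$ and
$\widetilde\Theta$ hide factors polylogarithmic in $n$. ``With high
probability'' means with probability at least $1-n^{-c}$, for any desired
constant $c$.} and $\Omega(m)$ queries are necessary~\cite{BGMP21}. The fast
algorithms rely on three tools: random sampling to approximate the cuts,
contraction of edges that are unlikely to lie in a minimum cut, and packings
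of spanning trees.

Quantum algorithms can avoid reading most of the graph. D\"urr, Heiligman,
H{\o}yer, and Mhalla~\cite{DHHM06} showed that deciding whether $\lambda=0$
takes $\Theta(n^{3/2})$ queries to the adjacency matrix and $\Theta(n)$
queries to the adjacency lists. Apers and Lee~\cite{AL21} showed that in the
matrix model, minimum cut is no harder than this, up to logarithmic factors.
In the list model they obtained $\Ot(\sqrt{mn})$ queries, a bound later
achieved for time as well~\cite{AGL22}. They left open the gap to the
$\Omega(n)$ lower bound, and suggested that the answer might be nearly linear
in $n$. Appendix~\ref{app:previous} reviews this work.

We close the gap. Our algorithm runs in time
\[
   \Ot\bigl(n+\sqrt{m\lambda}\bigr),
\]
and both terms are necessary. Since $\lambda\le 2m/n$, the time is always
$\Ot(n+m/\sqrt n)$. Hence the complexity is nearly linear in $n$ when
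$m\le n^{3/2}$, and grows to $n^{3/2}$ for the densest graphs. To our
knowledge, these are the first improvements to either bound.

\subsection{The Quantum Random Access Memory (QRAM) Model}

The input is given by an oracle that returns the degree of a vertex $v$, or the
$i$th neighbor of $v$, and that can be queried in superposition. We do not copy
the graph into memory, since this would cost as much as solving the problem
classically.

The algorithm has a memory of $\Ot(n)$ words that is written classically and
can be read in superposition~\cite{GLM08}. It starts empty. Time counts
oracle queries, gates, classical steps, and all reads and writes of this
memory. We never write to it in superposition. Our lower bounds count only
oracle queries, so they do not depend on these assumptions about memory.

\subsection{Main Result and Technical Contributions}

Our use of vertex labels resembles that in the quantum matching algorithm of Mirsohi, Irani, and
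Goodrich~\cite{MIG26}. That algorithm has to search a graph in which blossoms
are contracted, but has no time to construct it. It therefore runs Grover
search on the original adjacency lists, with a predicate that reads the
contraction from an array of vertex labels, and it sums the search costs by the
Cauchy--Schwarz inequality. Its analysis also uses the fact that a small vertex
set in a simple graph spans few edges. (Labels and this counting bound also
appear in the connectivity algorithm of~\cite{DHHM06}.)

We apply a similar method to cuts. The earlier minimum cut algorithms first
approximate all cuts, then contract the graph to $O(n)$ edges, and finally
learn the contracted graph. The first and last steps each cost
$\Ot(\sqrt{mn})$, as shown in Table~\ref{tab:costs}. We leave the contracted
graph implicit from beginning to end.

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.25}
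\begin{tabular}{|l|c|c|}
\hline
\textbf{Step} & \textbf{Previous work~\cite{AL21,AGL22}} & \textbf{This work}\\
\hline
Approximate the small cuts & $\Ot(\sqrt{mn})$ & $\Ot(n)$\\ \hline
Organize the candidate cuts & $\Ot(n)$ & $\Ot(n)$\\ \hline
Find the exact minimum & $\Ot(\sqrt{mn})$ & $\Ot(\sqrt{m\lambda})$\\ \hline
\end{tabular}
\caption{Running times of the three main steps.}
\label{tab:costs}
\end{table}

The algorithm has four procedures. \Con{} groups the vertices into blocks
using the random 2-out contraction of Ghaffari, Nowicki, and
Thorup~\cite{GNT20}. \Ske{} builds a sparse graph on the blocks that
approximates the small cuts. Searching with labels, as in~\cite{MIG26}, makes this take only
$\Ot(n)$ time. \Ord{} uses the sketch to put the blocks in a linear order in
which, with constant probability, a minimum cut is an interval. It does so by
turning one of Karger's trees~\cite{Karger00} into a tour, with a random
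parity correction.

The last procedure, \IS{}, is the main difficulty. Counting the edges of one
known cut already takes about $\sqrt{m\lambda}$ steps, and we must find the
best of as many as $\Theta(n^2)$ intervals within the same time. We use two
observations. First, the \emph{difference} between the sizes of two nested
small cuts can be counted using only the lists of the vertices between them.
Second, submodularity allows us to restrict attention to chains of nested
intervals. A recursive amplitude amplification then searches a chain at
essentially the cost of one count.

\section{Our Quantum \IS{} Procedure}
\label{sec:overview}

\subsection{Cut Basics}

For $S\subseteq V$, let $f(S)$ be the number of edges with exactly one endpoint
in $S$. For disjoint $X$ and $Y$, let $e(X,Y)$ be the number of edges between
them. An \emph{entry} is one cell of an adjacency list, and $\vol(S)$ is the
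number of entries in the lists of the vertices of $S$. The minimum degree is
$\delta$, so $\lambda\le\delta\le 2m/n$. In this section and the next we assume
$\delta\ge1$. The following facts are obtained by counting each edge's
contribution to both sides.

\begin{fact}\label{fact:sub}
For all $S,S'\subseteq V$, we have $f(S)+f(S')\ge f(S\cap S')+f(S\cup S')$.
\end{fact}

\begin{fact}\label{fact:simple}
Since $G$ is simple, $\vol(S)\le |S|^2+f(S)$.
\end{fact}

\begin{fact}\label{fact:diff}
If $S\subseteq S'$ and $D=S'\setminus S$, then
$f(S')-f(S)=e(D,V\setminus S')-e(D,S)$. The first term on the right is at most
$f(S')$, and the second is at most $f(S)$.
\end{fact}

\subsection{Sketches and Eligible Intervals}

The algorithm keeps a partition of $V$ into $N$ \emph{blocks}. A \emph{block
set} is a union of blocks. It also has an integer $k\ge1$, which is its current
guess for $\lambda$, and a sampling rate $p\le1$ with $1\le pk=O(\log n)$. Put
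\[
   K=\lfloor 3pk\rfloor+1,\qquad\text{so that}\qquad 3pk<K\le4pk .
\]

\begin{definition}\label{def:sketch}
A \emph{sketch} is a multigraph $H$ on the blocks, with at most $KN$ edges,
whose cut function $h$ satisfies, for every block set $S$,
\[
   \min\{K,\;0.95\,p f(S)\}\;\le\; h(S)\;\le\;1.05\,p f(S).
\]
\end{definition}

\IS{} receives a sketch and an order $B_1,\dots,B_N$ of the blocks. For
$1\le i<j\le N$, the \emph{interval} $U(i,j)$ is $B_{i+1}\cup\dots\cup B_j$.
It is a nonempty proper subset of $V$. We write $f(i,j)$ and $h(i,j)$ for its
cut sizes in $G$ and $H$, and call $i$ its \emph{row} and $j$ its
\emph{column}. The \emph{coordinate} of $i$ is
$x_i=\vol(B_1\cup\dots\cup B_i)$. Coordinates are strictly increasing and at
most $2m$. If the adjacency lists are concatenated in block order, the entries
of $U(i,j)$ occupy positions $x_i+1,\dots,x_j$.

For each $s\ge1$ with $2^s\le4m$, each range $[a2^s,(a+1)2^s)$ defines a
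\emph{box} of \emph{scale} $s$. The rows of the box are the indices with
coordinates in the left half of the range, and its columns are those with
coordinates in the right half. Every pair $i<j$ belongs to exactly one box.

An interval is \emph{eligible} if $h(i,j)\le3pk$. A row $i$ of a box is
\emph{live} if $h(i,j)\le2pk$ for some column $j$ of that box. For a row $i$ of
a box, let $\pi(i)$ be the smallest column $j$ of the box that minimizes
$f(i,j)$. Eligibility and liveness depend only on the sketch, whereas $\pi$
depends on $G$.

\begin{lemma}\label{le:eligible}
\emph{(a)} An eligible interval has $f(i,j)\le4k$.
\emph{(b)} If $f(i,j)\le k$, then $i$ is live in the box containing $(i,j)$.
\emph{(c)} If $i$ is live, then $U(i,\pi(i))$ is eligible.
\end{lemma}

\begin{proof}
If $h(i,j)\le3pk<K$, Definition~\ref{def:sketch} gives
$f(i,j)\le h(i,j)/(0.95p)$. This proves (a). For (b), we have
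$h(i,j)\le1.05pk$. For (c), some column has $f(i,j)\le2k/0.95$. The same bound
holds for $\pi(i)$, so $h(i,\pi(i))\le(2.1/0.95)pk<3pk$.
\end{proof}

\subsection{\IS{} Procedure Overview}

Figure~\ref{fig:tasks} lists the tasks of \IS{}. Task~1 is classical, and each
of Tasks 3--5 calls the task before it in superposition.

\begin{figure}[hbt]
\centering
\fbox{\begin{minipage}{.92\textwidth}
\textbf{\IS{} Tasks:}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item \textbf{Prepare the Memory:} Store the block labels, the coordinates, an
index of the eligible intervals, and the live rows of each box.
\item \textbf{Move:} From the cut size of an eligible interval, compute that of
an eligible interval inside or around it.
\item \textbf{Search a Row:} Find the best eligible interval in a given row and
range of columns.
\item \textbf{Search a Box:} Find the best interval $U(i,\pi(i))$ over the live
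rows of a box.
\item \textbf{Search All Boxes:} Find the best box at each scale, and return the
best interval found.
\end{enumerate}
\end{minipage}}
\caption{The tasks of \IS{}.}
\label{fig:tasks}
\end{figure}

We use two standard quantum routines. In both, the predicate is defined on a
domain of size $\ell\le\mathrm{poly}(n)$, takes polylogarithmic time, and has
$g$ solutions.

\begin{lemma}[Grover/BBHT search~\cite{BBHT98}]\label{le:grover}
With high probability, one can find a solution, or report that there is none,
in time $\Ot(\sqrt{\ell/\max\{g,1\}})$.
\end{lemma}

\begin{lemma}[Capped counting~\cite{BHMT02}]\label{le:count}
For an integer $\kappa\ge1$, a circuit of size $\Ot(\sqrt{\kappa\ell})$
computes $\min\{g,\kappa+1\}$ with high probability.
\end{lemma}

\begin{proof}
With $M$ evaluations, quantum counting estimates $g$ within
$2\pi\sqrt{g\ell}/M+\pi^2\ell/M^2$ with probability at least
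$8/\pi^2$~\cite{BHMT02}. For $M\ge20\sqrt{(\kappa+1)\ell}$, this error is at
most $0.32\sqrt{g/(\kappa+1)}+0.03$. It is less than $1/2$ if $g\le\kappa+1$,
and otherwise the estimate exceeds $\kappa+1/2$. Round the median of
$O(\log n)$ estimates and cap it at $\kappa+1$.
\end{proof}

\paragraph{Overview of Task 2: Moving between intervals.}
This is the only task of \IS{} that queries $G$. It reads the original lists
through the array $\textsc{Block}[\cdot]$, which gives the position of each
vertex's block in the order.

\begin{lemma}\label{le:move}
Let $S\subseteq S'$, where $S'$ is an eligible interval and $S$ is an eligible
interval or empty. Given $\ell\ge\max\{1,\vol(S'\setminus S)\}$, a circuit of
size $\Ot(\sqrt{k\ell})$ computes $f(S')-f(S)$ with high probability.
\end{lemma}

\begin{proof}
The entries of $D=S'\setminus S$ form at most two ranges of positions. Binary
search in the stored prefix sums of the degrees converts a position into an
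entry. One query gives the neighbor $u$ in that entry, and $\textsc{Block}[u]$
tells whether $u$ lies in $S$, in $D$, or outside $S'$. Both terms in
Fact~\ref{fact:diff} therefore count entries of $D$ that satisfy a
polylogarithmic-time predicate. Both are at most $4k$ by
Lemma~\ref{le:eligible}(a), so Lemma~\ref{le:count} computes them exactly.
\end{proof}

\paragraph{Overview of Tasks 3--5: Searching a chain.}
The intervals in one row form a chain under inclusion. Split a range of $9^r$
coordinates into nine equal parts. Moving from a representative of the range
to a representative of one part costs $\Ot(3^r\sqrt k)$. Choosing among the
nine parts needs only three recursive calls, by amplitude amplification. Every
level of the recursion therefore has the same total cost. For Task~4, we show
that the best intervals of the different rows also form a chain. This chain is
not known in advance, so we locate its members with Task~3 as the recursion
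proceeds.

\section{Proofs and Pseudocode for \IS{}}
\label{sec:proofs}

In this section we fix a sketch and an order. The size of a circuit includes
its oracle queries and memory reads.

\subsection{Searching a Tree of Labels}

The next lemma uses the recursive amplification of Aaronson and
Ambainis~\cite{AA05}. More general frameworks appear
in~\cite{CKKSW22,Vihrovs25}. We prove the version we need.

\begin{lemma}\label{le:tree}
Consider a complete $9$-ary tree of height $\rho=O(\log n)$ whose nodes have
labels of $O(\log n)$ bits, determined by the input. Each leaf label contains
an integer key, with one value reserved for $\infty$. Suppose that the root's
label is given. Suppose also that, for some $A\ge1$ and every $r\ge1$, a
circuit of size $A3^r$ takes the label of a node of height $r$ and a digit
$a$, and returns the label of its $a$th child with probability at least $2/3$.
Then a circuit of size $\Ot(A3^\rho)$ finds the smallest key with high
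probability.
\end{lemma}

\begin{proof}
By binary search, it suffices to decide whether some leaf has key at most
$\theta$. Call such leaves candidates. For each $b\le\lceil\log_29^\rho\rceil+2$,
choose a pairwise independent hash function from leaf addresses to $b$ bits,
and \emph{mark} the candidates that hash to zero. If there is a candidate, then
for some $b$ exactly one leaf is marked with probability at least
$1/8$~\cite{VV86}. We construct a circuit of size $\Ot(A3^\rho)$ that, in this
case, outputs the marked address with probability at least $1/(\rho+1)$. This
is enough: we repeat $O(\log^2n)$ times for each $b$, and test each output by
computing the labels along its path.

Assume first that labels are computed without error. We use digit registers
$a_\rho,\dots,a_1$ for the address, one register for each label on its path,
and a flag qubit. The unitary $W_0$ flips the flag if the current leaf is
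marked. For $r\ge1$, the unitary $V_r$ applies the Fourier transform modulo $9$
to $a_r$, computes the label of child $a_r$ of the current node of height $r$,
applies $W_{r-1}$, and erases that label. Set
\[
   W_r=V_r\,Z_r\,V_r^{-1}\,Z\,V_r ,
\]
where $Z$ negates the states with flag $1$, and $Z_r$ negates those in which
$a_r,\dots,a_1$ and the flag are all zero. The unitary $W_r$ changes only
$a_r,\dots,a_1$ and the flag. Hence every label computation, including those
inside the inverses, is applied to a correct label.

Start $W_r$ from zero at a node of height $r$. By induction, the flag stays $0$
unless this node is an ancestor of the marked leaf, and the part of the state
with flag $1$ is supported on the marked address. At the ancestor, let $q_r$ be
the probability of flag $1$, so $q_0=1$. Then $V_r$ succeeds with probability
$q_{r-1}/9$, and $W_r$ is one step of amplitude amplification. The identity
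$\sin^23\alpha=\sin^2\alpha\,(3-4\sin^2\alpha)^2$ gives
\[
   q_r=q_{r-1}\Bigl(1-\frac{4q_{r-1}}{27}\Bigr)^2 .
\]
Since $(1-y)^{-2}\le1+3y$ for $0\le y\le4/27$, we obtain
$1/q_r\le1/q_{r-1}+4/9$. Thus $q_\rho\ge1/(\rho+1)$. The size $w_r$ of $W_r$
satisfies $w_r\le3w_{r-1}+\Ot(A3^r)$, so $w_\rho=\Ot(A3^\rho)$.

To allow errors, implement each label computation by taking the majority of
$O(\log n)$ runs with deferred measurements, copying the answer, and undoing
the runs. On correct labels and clean workspace, this differs from the ideal
operation by an arbitrarily small inverse polynomial in norm. There are
polynomially many calls, and their errors add.
\end{proof}

\subsection{Task 1: Preparing the Memory}

\begin{lemma}\label{le:prepare}
In $\Ot(n)$ classical time, we can store the block labels, the coordinates, the
prefix sums of the degrees, the boxes of each scale that have a live row, and
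the sorted live rows of these boxes. We can also build an index that finds the
first eligible column in a given row and column range, or reports that there is
none, in polylogarithmic time.
\end{lemma}

\begin{proof}
An edge of $H$ between $B_u$ and $B_v$, with $u<v$, contributes to $h(i,j)$
exactly when $i<u\le j<v$ or $u\le i<v\le j$. These are two rectangles in the
$(i,j)$ plane. Sweep over $i$, keeping the current row in a segment tree that
supports range addition and range minimum. There are $O(KN)$ updates, and path
copying preserves the tree of every row. A search in the tree of row $i$ finds
the first column of a range whose value is at most a given threshold. Each
index is a row of $O(\log n)$ boxes, so $O(N\log n)$ such searches identify all
live rows. The other arrays are computed directly.
\end{proof}

\subsection{Task 3: Searching a Row}

\begin{lemma}\label{le:row}
Suppose we are given a row $i$, columns $i<j_1\le j_0\le j_2$ such that
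$U(i,j_0)$ is eligible, the value $f(i,j_0)$, and a bound
$\ell>x_{j_2}-x_{j_1}$. A circuit of size $\Ot(\sqrt{k\ell})$ finds, with high
probability, the lexicographically smallest pair $(f(i,j),j)$ over the eligible
columns $j\in[j_1,j_2]$.
\end{lemma}

\begin{proof}
Let $\rho\ge1$ be least with $9^\rho\ge\ell$. Repeatedly split the coordinate
range $[x_{j_1},x_{j_1}+9^\rho)$ into nine equal parts, so that a node of height
$r$ is a range of length $9^r$. Its label contains $i$, $j_1$, $j_2$, the range,
the first eligible column $j\in[j_1,j_2]$ whose coordinate is in the range, and
$f(i,j)$. If there is no such column, the node is empty, as are its
descendants.

The column of a child is found by Lemma~\ref{le:prepare}. Its interval contains
the parent's interval, and their volumes differ by less than $9^r$.
Lemma~\ref{le:move} therefore gives its cut size in time $\Ot(3^r\sqrt k)$. The
root's label is obtained in the same way from $j_0$. Each eligible column in
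$[j_1,j_2]$ occurs at exactly one leaf, which receives the key $(f(i,j),j)$.
Empty leaves receive $\infty$. Apply Lemma~\ref{le:tree} with $A=\Ot(\sqrt k)$.
\end{proof}

\subsection{Task 4: Searching a Box}

Fix a box of scale $s$, and let $\varphi(i)=x_{\pi(i)}-x_i$ be the volume of the
best interval in row $i$. The next lemma is the Monge property of cut values,
which is also used in classical algorithms~\cite{MN20,GMW21}.

\begin{lemma}\label{le:monge}
If $i<i'$ are rows of the box, then $\pi(i')\le\pi(i)$. In particular,
$\varphi$ is strictly decreasing.
\end{lemma}

\begin{proof}
Suppose that $j=\pi(i)<j'=\pi(i')$. Then $i<i'<j<j'$, and Fact~\ref{fact:sub}
gives
\[
   f(i,j)+f(i',j')\ge f(i',j)+f(i,j').
\]
However, $f(i,j')\ge f(i,j)$ by the choice of $j$, and $f(i',j)>f(i',j')$
because $j'$ is the smallest minimizer in its row. This is a contradiction.
\end{proof}

We search the live rows by their value of $\varphi$, which lies in $[0,2^s)$.
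Let $\rho$ be least with $9^\rho\ge2^s$, and split $[0,9^\rho)$ repeatedly into
nine equal parts. The label of a range $Y$ contains the box, $Y$, and the first
and last live rows $a\le b$ with $\varphi(a),\varphi(b)\in Y$. It also contains
$\pi(a)$, $\pi(b)$, $f(a,\pi(a))$, and $f(b,\pi(b))$. If there are no such rows,
the node is empty, as are its descendants. Algorithm~\ref{alg:child} computes
the label of a child of a nonempty node.

\begin{algorithm}[hbt]
\caption{\textsc{ChildLabel}}
\label{alg:child}
\SetKwProg{Fn}{Function}{:}{}
\KwIn{the label of $Y$, with rows $a\le b$, and a child range $Y'\subset Y$}
\Fn{\textsc{Evaluate}$(i)$, for a live row $i\in[a,b]$}{
  $j_0\gets$ the first eligible column of row $i$ in $[\pi(b),\pi(a)]$\;
  Compute $f(i,j_0)$ from $f(a,\pi(a))$ by Lemma~\ref{le:move}, with $\ell=|Y|$\;
  Compute $\pi(i)$ and $f(i,\pi(i))$ by Lemma~\ref{le:row} on $[\pi(b),\pi(a)]$, with $\ell=|Y|$\;
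}
Using \textsc{Evaluate}, binary search the live rows in $[a,b]$ for the first and last with $\varphi\in Y'$\;
\Return the resulting label, or ``empty'' if there is no such row\;
\end{algorithm}

\begin{lemma}\label{le:box}
For a box of scale $s$ with a live row, a circuit of size $\Ot(\sqrt{k2^s})$
finds, with high probability, the smallest triple $(f(i,\pi(i)),i,\pi(i))$ over
its live rows.
\end{lemma}

\begin{proof}
Consider a nonempty node $Y$ of height $r$ and a live row $i\in[a,b]$. By
Lemma~\ref{le:monge}, $\pi(b)\le\pi(i)\le\pi(a)$. Moreover,
\begin{equation}\label{eq:width}
   (x_b-x_a)+(x_{\pi(a)}-x_{\pi(b)})=\varphi(a)-\varphi(b)<9^r .
\end{equation}
By Lemma~\ref{le:eligible}(c), the column $\pi(i)$ is eligible, so $j_0$
exists. The intervals $U(i,j_0)\subseteq U(a,\pi(a))$ are both eligible, and by
\eqref{eq:width} their volumes differ by less than $9^r$. The column range also
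has width less than $9^r$. Thus Lemmas~\ref{le:move} and~\ref{le:row} apply.
The latter returns $\pi(i)$, because this column is eligible, lies in the
range, and is the smallest minimizer over the whole box. Hence
\textsc{Evaluate} is correct and costs $\Ot(3^r\sqrt k)$. The binary search is
valid by Lemma~\ref{le:monge} and makes $O(\log n)$ calls.

For the root, take the first and last live rows of the box. In each, find an
eligible column of the box and compute its cut size by Lemma~\ref{le:move} with
$S=\emptyset$. Then apply Lemma~\ref{le:row} to all columns of the box. This
costs $\Ot(\sqrt{k2^s})$.

Since $\varphi$ is strictly decreasing, each live row has a leaf of its own.
Give that leaf the row's triple as its key, give empty leaves $\infty$, and
apply Lemma~\ref{le:tree}.
\end{proof}

\subsection{Correctness and running time}

\begin{theorem}\label{th:interval}
\IS{} runs in time $\Ot(n+\sqrt{mk})$. If it is given a sketch, and some
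interval has cut size at most $k$, then with high probability it returns an
interval of minimum cut size.
\end{theorem}

\begin{proof}
There are $O(m/2^s)$ boxes of scale $s$. Put those with a live row at the leaves
of a $9$-ary tree of least positive height, with the outputs of
Lemma~\ref{le:box} as keys. An internal label is just an address. By
Lemma~\ref{le:tree} with $A=\Ot(\sqrt{k2^s})$, we find the best box in time
\[
   \Ot\bigl(\sqrt{k2^s}\cdot\sqrt{m/2^s}\bigr)=\Ot(\sqrt{mk}).
\]
Do this for each of the $O(\log n)$ scales and return the best result. The
three uses of Lemma~\ref{le:tree} are nested to constant depth, so their
overheads remain polylogarithmic. The circuit sizes do not depend on $G$'s
answers. Task~1 adds $\Ot(n)$ time.

If $U(i,j)$ is an optimal interval and $f(i,j)\le k$, then $i$ is live in its
box by Lemma~\ref{le:eligible}(b). That box returns a value at most
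$f(i,\pi(i))\le f(i,j)$.
\end{proof}

\section{Our Full Quantum-Classical Minimum Cut Algorithm}
\label{sec:full}

It remains to produce the blocks, the sketch, and the order.

\subsection{The \QMC{} Algorithm Overview}

Let $C$ be a sufficiently large constant. For a guess $k$, set $p=1$ if
$k<C\ln n$. Otherwise let $p$ be the smallest power of two with $pk\ge C\ln n$.
A \emph{trial} with guess $k$ consists of the following procedures.

\begin{enumerate}
\item \textbf{\Con{}.} Each vertex picks two independent, uniformly random
neighbors. The blocks are the connected components of the picked edges. The
trial is abandoned if $N=1$ or $N>2^{13}n/\delta$.

\item \textbf{\Ske{}.} Each pair of vertices has a coin that comes up heads
with probability $p$. An edge is \emph{sampled} if its coin is heads. In the
multigraph formed by the sampled edges between blocks, we compute and remove a
maximal spanning forest $K$ times. The union of the forests is $H$. The trial
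is abandoned if $H$ is disconnected.

\item \textbf{\Ord{}.} We build a random Eulerian multigraph from $H$, and order
the blocks by their first visits on an Euler tour.

\item \textbf{\IS{}.} We run the procedure of Sections~\ref{sec:overview}
and~\ref{sec:proofs}, and return its interval, if there is one.
\end{enumerate}

A procedure that exceeds the time bound proved for it is stopped, and the trial
is abandoned. Algorithm~\ref{alg:main} repeats trials and checks their answers.

\begin{algorithm}[hbt]
\caption{\QMC{}}
\label{alg:main}
Compute the components of $G$; \lIf{there are several}{\Return one of them and the value $0$}
$S_{\rm best}\gets$ a vertex of minimum degree, $\ \beta\gets\delta$\;
\For{$k=1,2,4,\dots$}{
  \For{$\Theta(\log n)$ repetitions}{
    Run a trial with guess $k$\;
    \If{it returns an interval $S$}{
      Compute $t=\min\{f(S),k+1\}$ by Lemma~\ref{le:count}\;
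      \lIf{$t\le k$ and $t<\beta$}{$S_{\rm best}\gets S$, $\ \beta\gets t$}
    }
  }
  \lIf{$\beta\le k$}{\Return $S_{\rm best}$ and $\beta$}
}
\end{algorithm}

Since $\beta\le\delta$, every guess satisfies $k<2\delta$.

\subsection{Running-time contributions}

\paragraph{Cost of \Con{}.}
This procedure is classical and takes $\Ot(n)$ time. The following lemma is a
weak form of a theorem of Ghaffari, Nowicki, and Thorup~\cite{GNT20}.

\begin{lemma}\label{le:contract}
Suppose $1\le\lambda<\delta$, and fix a minimum cut $S^*$. With probability at
least $2^{-9}$, the set $S^*$ is a block set and $N\le2^{13}n/\delta$.
\end{lemma}

\begin{proof}
Let $\gamma_v$ be the fraction of the edges at $v$ that cross the cut. Neither
side is a single vertex, since $\lambda<\delta$. Hence $\gamma_v\le1/2$, as
otherwise moving $v$ would give a smaller cut. Also,
$\sum_v\gamma_v\le2\lambda/\delta<2$. Using $1-y\ge4^{-y}$ on $[0,1/2]$, no
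picked edge crosses the cut with probability $\prod_v(1-\gamma_v)^2\ge2^{-8}$.

Next, explore the vertices reachable from a vertex $v$ by following picks,
revealing one pick at a time. If exactly $s$ vertices are reached, then $s+1$
of the $2s$ picks hit a vertex that was already reached. Since $G$ is simple,
each does so with conditional probability at most $s/\delta$. This event
therefore has probability at most
$\binom{2s}{s+1}(s/\delta)^{s+1}\le(4s/\delta)^{s+1}$. The sum over
$1\le s\le\delta/8$ is at most $(4/\delta)\sum_ss2^{-s}=8/\delta$. Thus the
expected number of vertices in blocks of size at most $\delta/8$ is at most
$8n/\delta$. There are at most $8n/\delta$ larger blocks, so
$\mathbb E[N]\le16n/\delta$. By Markov's inequality, $N>2^{13}n/\delta$ with
probability at most $2^{-9}$.
\end{proof}

\paragraph{Cost of \Ske{}.}
The sampled graph may have far more than $n$ edges, so we search it implicitly,
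as in~\cite{MIG26}. Assume for now that the coins are available through an
oracle. Let $f_p(S)$ be the number of sampled edges leaving $S$.

\begin{lemma}\label{le:forest}
Suppose $f(S)\le2f_p(S)/p$ for every block set $S$. Let $F$ be a stored set of
at most $KN$ sampled edges. With high probability, a maximal spanning forest of
the blocks, using sampled edges outside $F$, is found in time
$\Ot(n+N\sqrt{K/p})$.
\end{lemma}

\begin{proof}
We run Bor\r{u}vka's algorithm, starting with the blocks as components. In each
round, write the name of each vertex's component into an array. For each
component $S$, apply Lemma~\ref{le:grover} to its $\vol(S)$ entries, looking for
a sampled edge outside $F$ whose other endpoint has a different name. Then add
the edges found, skipping those that close a cycle. A component that has no such
edge never changes again, and the number of other components at least halves.
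There are therefore $O(\log n)$ rounds.

Let $u_S$ be the number of edges of $F$ leaving $S$. The search from $S$ has
$g=f_p(S)-u_S$ solutions. By Fact~\ref{fact:simple},
\[
   \frac{\vol(S)}{\max\{g,1\}}
   \le\frac{|S|^2+2(g+u_S)/p}{\max\{g,1\}}
   \le|S|^2+\frac{2(1+u_S)}{p}.
\]
The search thus costs $\Ot(|S|+\sqrt{(1+u_S)/p})$. There are at most $N$
components, with $\sum_S|S|=n$ and $\sum_S(1+u_S)\le3KN$. By the
Cauchy--Schwarz inequality, a round costs $\Ot(n+N\sqrt{K/p})$.
\end{proof}

\begin{lemma}\label{le:sketch}
Suppose $k<2\lambda$ and $2\le N\le2^{13}n/\delta$. Then \Ske{} can be
implemented without a coin oracle in time $\Ot(n)$, and it outputs a sketch
with probability at least $1/2$.
\end{lemma}

\begin{proof}
The multigraph obtained by contracting the blocks has edge connectivity at
least $\lambda>k/2$. By Lemma~\ref{le:karger}, or trivially if $p=1$, with
probability at least $9/10$ every block set satisfies
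\[
   0.95\,pf(S)\le f_p(S)\le1.05\,pf(S).
\]
Assume this holds. Since $K/p\le4k<8\delta$, we have
$N\sqrt{K/p}=O(n/\sqrt\delta)$. Lemma~\ref{le:forest} therefore finds all
$K=O(\log n)$ forests in time $\Ot(n)$.

Clearly $h(S)\le f_p(S)$. If $H$ omits a sampled edge leaving $S$, then each
forest contains an edge leaving $S$, so $h(S)\ge K$. Otherwise $h(S)=f_p(S)$.
(This is the sparse certificate argument of~\cite{NI92}.) Thus $H$ is a sketch.

Each coin is a conjunction of $O(\log n)$ uniform bits, so
Lemma~\ref{le:random} removes the oracle. This is valid because being a sketch
is a property of the output $H$ and the input alone, without reference to the
coins.
\end{proof}

\paragraph{Cost of \Ord{}.}
This procedure is classical. It starts with a greedy tree
packing~\cite{PST95,Karger00}, and corrects parities as in Christofides'
algorithm~\cite{Christofides76}. The use of random extra edges is what lets us
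control the number of times the tour crosses a given cut.

\begin{lemma}\label{le:order}
Suppose $H$ has $N\ge2$ nodes, at most $KN$ edges, and edge connectivity $c$,
where $c\le K\le9c$. Fix a cut $S^*$ with $h(S^*)\le9c/8$. In time $\Ot(N)$,
without knowing $S^*$, we can compute an order in which $S^*$ or its complement
is an interval with probability at least $1/500$.
\end{lemma}

\begin{proof}
\emph{Choosing a tree.} For nonnegative edge weights of total $w$, a minimum
spanning tree of $H$ has weight at most $2w/c$. Indeed, if the edges of weight
at most $\theta$ form $t\ge2$ components, then at least $ct/2$ edges have weight
greater than $\theta$. The weight of the tree is the integral of $t-1$ over
$\theta$, which gives the claim.

Let $L=1+\lceil200K\ln|E(H)|\rceil$. Compute $L$ minimum spanning trees in turn,
where an edge used by $z$ earlier trees has weight $1.05^z$. Only the integers
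$z$ need to be compared. Each tree multiplies the total weight by at most
$1+0.1/c$. Hence the number of trees using any one edge is at most
\[
   \frac{\ln|E(H)|+0.1L/c}{\ln1.05}\le\frac{0.105L}{c\ln1.05}\le\frac{2.2L}{c}.
\]
Choose one of the trees, $T$, uniformly. The expected number of its edges
crossing $S^*$ is at most $2.2\cdot9/8<2.5$, and this number is always at least
one. So it is at most two with probability at least $1/4$.

\emph{Building a tour.} Independently of $T$, let $R$ contain each edge of $H$
with probability $1/(2K)$. Each edge of $T$ defines a \emph{fundamental cut},
whose sides are the components left by its removal. Form a multigraph $Q$ by
starting with $R$ and adding each edge of $T$ once if $R$ has an odd number of
edges across its fundamental cut, and twice otherwise. These parities are found
by summing $R$-degrees over subtrees. Every fundamental cut has an even number
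of edges of $Q$. Hence every subtree has even total degree in $Q$, and so does
every node. Since $Q$ is connected, it has an Euler tour. Order the blocks by
their first visits.

If $Q$ has exactly two edges across $S^*$, the tour leaves its starting side
once and returns once. The other side is then an interval. It remains to bound
the probability of this event.

\emph{Counting crossings.} With probability at least
$1-h(S^*)/(2K)\ge7/16$, no edge of $R$ crosses $S^*$. If exactly one edge of $T$
crosses $S^*$, that edge is then doubled, and we are done.

Suppose exactly two edges of $T$ cross $S^*$. Removing them leaves a middle part
$Z$ and two outer parts $X$ and $Y$, and the sides of the cut are $Z$ and
$X\cup Y$. If $t$ edges of $H$ join $X$ to $Y$, then
\[
   2t=h(X)+h(Y)-h(S^*)\ge2c-9c/8,
\]
so $t\ge7c/16\ge7K/144$. None of these edges crosses $S^*$. Independently of
the previous event, $R$ contains an odd number of them with probability
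\[
   \tfrac12\bigl(1-(1-1/K)^t\bigr)\ge\tfrac12\bigl(1-e^{-7/144}\bigr)>\tfrac1{50}.
\]
When both events occur, $R$ has an odd number of edges leaving $X$ and an odd
number leaving $Y$. Neither of the two tree edges is doubled, so $Q$ crosses
$S^*$ exactly twice. The total probability is at least
$\frac14\cdot\frac7{16}\cdot\frac1{50}>\frac1{500}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{th:main}
Let $G$ be a simple graph with $n\ge2$ vertices, $m$ edges, and edge
connectivity $\lambda$, given by adjacency lists. With high probability,
\QMC{} returns $\lambda$ and a minimum cut in time
\[
   \Ot\bigl(n+\sqrt{m\lambda}\bigr)\subseteq\Ot\bigl(n+m/\sqrt n\bigr).
\]
It does not need to know $\lambda$ in advance.
\end{theorem}

\begin{proof}
Lemma~\ref{le:forest}, with singleton blocks, $p=K=1$, and $F=\emptyset$, finds
the components in time $\Ot(n)$. So assume $\lambda\ge1$, and let $k^*$ be the
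power of two with $k^*/2<\lambda\le k^*$. With high probability, all the checks
in Algorithm~\ref{alg:main} are correct. Then $\beta=f(S_{\rm best})\ge\lambda$
throughout, and the algorithm does not stop before the guess $k^*$. If
$\lambda=\delta$, it stops at that guess with a correct answer.

Suppose $\lambda<\delta$. Fix a minimum cut $S^*$ and consider a trial with
$k=k^*$. By Lemmas~\ref{le:contract} and~\ref{le:sketch}, with probability at
least $2^{-10}$ the set $S^*$ is a block set and $H$ is a sketch. Since
$K>3pk\ge3p\lambda$, the edge connectivity $c$ of $H$ then satisfies
\[
   0.95\,p\lambda\le c\le h(S^*)\le1.05\,p\lambda .
\]
It follows that $h(S^*)\le9c/8$ and $c\le K\le4pk<8p\lambda\le9c$. By
Lemma~\ref{le:order}, with probability at least $1/500$ a side of $S^*$ is an
interval. In that case \IS{} returns a minimum cut with high probability, by
Theorem~\ref{th:interval}.

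Each trial therefore succeeds with probability at least an absolute constant,
and with high probability one of the $\Theta(\log n)$ trials does. The
algorithm then stops at $k^*$ with a correct answer. A trial and its check cost
$\Ot(n+\sqrt{mk})$, and there are $O(\log^2n)$ trials, all with $k<2\lambda$.
The second form of the bound follows from $\lambda\le2m/n$.
\end{proof}

\subsection{A matching lower bound}

Our hard instances are 2-lifts of a fixed graph. Each hidden bit exchanges one
pair of edges for another while preserving degrees, a gadget used before
in~\cite{ER18,AL21}. We hide a number of exchanges proportional to $\lambda$
among $\Theta(m)$ possible places.

\begin{theorem}\label{th:lower}
Let $n$ and $d$ be even, let $t$ be an integer with $2\le2t<d<n/2$, and put
$m=nd/2$. On simple $d$-regular $n$-vertex graphs with $\lambda\le2t$, a
bounded-error quantum algorithm needs $\Omega(\sqrt{mt})$ queries to compute
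$\lambda$, and $\Omega(n)$ queries to find a minimum cut.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the graph on $\mathbb Z_{n/2}$ that joins vertices at cyclic
distance at most $d/2$. It is simple, $d$-regular, and
$d$-edge-connected~\cite{Harary62}, and it has $m/2$ edges. For bit vectors $y$
on its vertices and $z$ on its edges, define $G_{y,z}$ on
$\mathbb Z_{n/2}\times\{0,1\}$ as follows. For each edge $uv$ of $\Gamma$ and
each bit $a$, join $(u,a)$ to $(v,a\oplus y_u\oplus y_v\oplus z_{uv})$. This
graph is simple and $d$-regular. Order its lists as in $\Gamma$. A query to
them can be simulated with $O(1)$ queries to $y$ and $z$.

Suppose the Hamming weight of $z$ satisfies $2|z|<d$. For a nonempty proper
vertex set $S$, let $\sigma(u)\in\{0,1,2\}$ count the copies of $u$ in $S$. The
two edges above $uv$ contribute at least $|\sigma(u)-\sigma(v)|$ to $f(S)$. If
$\sigma$ is not constant, this gives $f(S)\ge d$. Otherwise $\sigma=1$
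everywhere, so $S=\{(u,y_u\oplus w_u):u\in\mathbb Z_{n/2}\}$ for some bit vector
$w$, and
\[
   f(S)=2\,\bigl|\{uv\in E(\Gamma):z_{uv}\ne w_u\oplus w_v\}\bigr| .
\]
This equals $2|z|$ if $w$ is constant, and is at least $2(d-|z|)>d$ otherwise.
Hence $\lambda=2|z|$, and the unique minimum cut determines $y$ up to
complementation.

Fix $y=0$. Computing $\lambda$ distinguishes $|z|=t-1$ from $|z|=t$ among $m/2$
bits. This takes $\Omega(\sqrt{t(m/2-t+1)})=\Omega(\sqrt{mt})$
queries~\cite{Ambainis02}. Now fix a vector $z$ of weight $t$, and fix $y_0=0$.
A minimum cut reveals the other $n/2-1$ bits of $y$, and hence their parity.
This takes $\Omega(n)$ queries~\cite{BBCMW01}.
\end{proof}

Taking $t=d/2-1$ gives $\Omega(n+m/\sqrt n)$, so both bounds in
Theorem~\ref{th:main} are optimal up to polylogarithmic factors. In particular,
dense simple graphs require $\Omega(n^{3/2})$ queries.

The construction also closes the gap left in~\cite{AL21} for dense graphs with
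weights in $[1,\tau]$, where the upper bound is $\Ot(n^{3/2}\sqrt\tau)$.

\begin{theorem}\label{th:weighted}
For $1\le\tau\le n/2$, computing the weight of a minimum cut in a graph with
edge weights $1$ and $\tau$ requires $\Omega(n^{3/2}\sqrt\tau)$ quantum queries
to the adjacency lists.
\end{theorem}

\begin{proof}
Take $n$ even, $y=0$, and $d=\Theta(n)$ divisible by $8$ with $d<n/2$. Give
weight $\tau$ to the edges of $\Gamma$ of cyclic length at most $d/4$, and set
$z=0$ on them. They form a $(d/2)$-edge-connected spanning subgraph. Give weight
$1$ to the other $nd/8$ edges. Lifted edges inherit these weights. By the
argument above, the cut $\mathbb Z_{n/2}\times\{0\}$ has weight $2|z|$, and every
other cut has weight at least $\tau d/2$. Let $t=\lfloor\tau d/8\rfloor\le nd/16$.
The minimum weight distinguishes $|z|=t-1$ from $|z|=t$ among $nd/8$ bits, which
takes $\Omega(\sqrt{tnd})=\Omega(n^{3/2}\sqrt\tau)$ queries.
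\end{proof}

\section{Discussion and Open Problems}

Our algorithm uses the two kinds of quantum subroutine for different purposes.
Grover search supplies the sketch, and it takes only $\Ot(n)$ time because $G$
is simple. Exact counting supplies the final answer, and it is fast because
nearby cuts differ on only a small part of the input. The lower bound shows
that, apart from writing down the answer, the cost is that of counting the
edges of a single cut.

Both halves have limits. Fact~\ref{fact:simple} and Lemma~\ref{le:contract} do
not carry over to arbitrary weights. Theorem~\ref{th:weighted} settles the
dense weighted case, but the right dependence on $\tau$ for sparser graphs
remains open. We have also made no attempt to reduce the logarithmic factors,
which accumulate through three nested searches.

Another direction is directed edge connectivity and vertex connectivity. Our
reduction to intervals depends on packing undirected spanning trees, and we do
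not know a substitute for it in those settings.

\appendix
\section{Previous Work}
\label{app:previous}

\subsection{Classical algorithms for minimum cut}

\paragraph{Tree packing.}
Karger~\cite{Karger00} finds a spanning tree that crosses a minimum cut at most
twice, and searches all cuts defined by one or two tree edges. Mukhopadhyay and
Nanongkai~\cite{MN20} and Gawrychowski, Mozes, and Weimann~\cite{GMW21} perform
this search by decomposing the tree into paths and using Monge matrices.
Lemma~\ref{le:order} replaces the decomposition by a single order.

\paragraph{Circular structure.}
Cuts of nearly minimum size are known to have a representation by
polygons~\cite{Benczur95}. Wolsey's analysis of Christofides'
algorithm~\cite{Wolsey80} also implies the existence of random tours that cross
a nearly minimum cut exactly twice with constant probability. Our construction
samples such a tour in nearly linear time without solving a matching problem.

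\paragraph{Contraction.}
In a simple graph, one can contract to $\Ot(n)$ edges while preserving the
minimum cuts that do not isolate a vertex~\cite{KT19,GNT20}. Rubinstein,
Schramm, and Weinberg~\cite{RSW18} obtain such a contraction from a cut
sparsifier.

\subsection{Quantum algorithms for cut problems}

Table~\ref{tab:prior} summarizes the bounds. Apers and Lee~\cite{AL21} follow
the approach of~\cite{RSW18}, using the quantum sparsifier of Apers and
de~Wolf~\cite{AdW22}. We keep their plan of locating the candidate cuts
approximately before comparing them exactly.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Problem} & \textbf{Model} & \textbf{Previous bounds} & \textbf{This work}\\
\hline
Connectivity & Lists & $\Theta(n)$ \cite{DHHM06} & \\ \hline
Minimum cut, simple & Matrix & $\widetilde\Theta(n^{3/2})$ \cite{DHHM06,AL21} & \\ \hline
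Minimum cut, simple & Lists & $\Omega(n)$, $\Ot(\sqrt{mn})$ \cite{DHHM06,AL21,AGL22} & $\widetilde\Theta(n+\sqrt{m\lambda})$\\ \hline
Minimum cut, dense, weights in $[1,\tau]$, $\tau>1$ & Lists & $\Omega(n^{3/2}+\tau n)$, $\Ot(n^{3/2}\sqrt\tau)$ \cite{AL21} & $\Omega(n^{3/2}\sqrt\tau)$\\ \hline
\end{tabular}
\caption{Quantum query bounds. In the last row, $\tau\le n/2$.}
\label{tab:prior}
\end{table}

\section{Imported facts}

The proof of Lemma~\ref{le:sketch} uses two published results.

\begin{lemma}[Cut sampling, imported from~\cite{Karger99}]\label{le:karger}
There is a constant $C_0$ with the following property. Let a multigraph have at
most $n$ vertices and edge connectivity at least $c$, and keep each edge
independently with probability $p$, where $pc\ge C_0\ln n$. With probability at
least $9/10$, the number of kept edges in every cut is between $0.95$ and
$1.05$ times its expectation.
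\end{lemma}

\begin{lemma}[Removing a random oracle, imported from~\cite{AdW22}]\label{le:random}
Consider a quantum algorithm that runs in time $q\ge n$ with oracle access to a
uniformly random string of length polynomial in $n$. It can be simulated without
that string in time $\Ot(q)$, using $\Ot(q)$ additional bits of classically
written QRAM. The output distribution changes by at most an inverse polynomial
in total variation distance.
\end{lemma}

\end{document}
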